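\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PV}{\mathsf{PV}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\APC}{\mathsf{APC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\Pc}{\mathsf{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eqdef}{\triangleq}

\title{A Short Feasible Proof That Parity Is Not in $\AC^0$}
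\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Li, Oliveira, and Williams (2026) showed that the $\AC^0$ lower bound for parity is provable in Cook's theory $\PV_1$, answering a question of M\"uller and Pich. They also showed that its average-case form is provable in their theory $\APX_1$ of approximate counting. We give one short proof of both theorems, at full strength.

Each layer of the circuit is handled by building truncated decision trees for its gates and then fixing variables greedily against a single potential function. The greedy process carries along an arbitrary bounded submartingale. Taking this to be the constant $1$ gives the worst-case theorem, and taking it to be the approximate counting function, less a small correction, gives the average-case theorem. The latter is derived directly from the axioms of $\APX_1$, with no probability theory developed inside it.
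\end{abstract}

\section{Introduction}

\subsection{Overview}

Bounded arithmetic lets one ask how much reasoning a lower bound needs. A basic test case is the theorem of Furst, Saxe, and Sipser \cite{FSS84} and Ajtai \cite{Ajt83} that polynomial-size circuits of constant depth do not compute the parity function $\oplus_n$. The usual proofs count restrictions, of which there are exponentially many. Such counting is not directly available in $\PV_1$ \cite{Coo75,KPT91}, the theory of polynomial-time reasoning. Accordingly, earlier formalizations either added a weak pigeonhole principle \cite{Kra95,MP20} or took $n$ so small that whole truth tables are feasible objects \cite{Raz95}.

Chen, Li, Oliveira, and Williams \cite{CLOW26} removed both concessions. They introduced $\APX_1$, which extends $\PV_1$ by a symbol $\Pc_\delta(A)$ for the acceptance probability of a circuit $A$ up to error $\delta$. They obtained an average-case lower bound in $\APX_1$ and a worst-case lower bound in $\PV_1$. These two theorems are the subject of this paper. We do not revisit the results of \cite{CLOW26} on witnessing and reverse mathematics.

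\subsection{Main Contributions}

We give a new proof of the following two statements. Here $\AC^0_d$ denotes circuits of depth at most $d$, and $n\in\Log$ means that $n$ is the length of a string.

\begin{theorem}[Worst-Case Lower Bound in $\PV_1$ \cite{CLOW26}]\label{thm:worst}
Given constants $k,d\ge1$, there is a constant $n_0$ for which the following is a theorem of $\PV_1$. If $n\in\Log$, $n>n_0$, and $C$ is an $n$-input $\AC^0_d$ circuit of size at most $n^k$, then $C(x)\ne\oplus_n(x)$ for some $x\in\zo^n$.
\end{theorem}

\begin{theorem}[Average-Case Lower Bound in $\APX_1$ \cite{CLOW26}]\label{thm:avg}
Given constants $k,d\ge1$, there is a constant $n_0$ for which the following is a theorem of $\APX_1$. If $n,\delta^{-1},\beta^{-1}\in\Log$, $n>n_0$, $C$ is an $n$-input $\AC^0_d$ circuit of size at most $n^k$, and $T_C$ is the circuit testing whether $C(x)=\oplus_n(x)$, then
\[
\Pc_\delta(T_C)\le \frac12+\frac1{n^k}+\delta+\beta .
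\]
\end{theorem}

\paragraph{A common generalization.} A \emph{restriction} is a string $\tau\in\{0,1,*\}^n$. We write $\free(\tau)$ for the set of its starred positions, and $\tau[i\gets v]$ for the result of setting position $i$ to $v$. Restrictions without stars are called \emph{points}.

\begin{definition}[Score]
A function $\mu\colon\{0,1,*\}^n\to\mathbb{Q}$ is a \emph{score} if, for every restriction $\tau$, we have $\mu(\tau)\le1$ and
\begin{equation}\label{eq:score}
\mu(\tau)\le\frac{\mu(\tau[i\gets0])+\mu(\tau[i\gets1])}{2}\qquad\text{for all }i\in\free(\tau).
\end{equation}
\end{definition}

The example to keep in mind is the fraction of points extending $\tau$ on which $C$ agrees with parity. The constant $1$ is also a score.

\begin{theorem}[Lower Bound for Scores]\label{thm:score}
Given constants $k,d\ge1$, there is a constant $n_0\ge4$ with the following property. Let $\calT$ be $\PV_1$ or $\APX_1$, and let $\mu$ be a function symbol of $\calT$, possibly with parameters. Then $\calT$ proves: if $n\in\Log$, $n>n_0$, $C$ is an $n$-input $\AC^0_d$ circuit of size at most $n^k$, and $\mu$ is a score with $\mu(*^n)>\frac12+n^{-k}$, then some point $x$ satisfies
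\[
C(x)\ne\oplus_n(x)\qquad\text{and}\qquad\mu(x)>0 .
\]
\end{theorem}

\paragraph{What is simpler.} The proof in \cite[Section 4.4]{CLOW26} decomposes a set system into disjoint families and distinguishes narrow from wide formulas. It selects the live variables with two potentials built from binomial-type tail sums. It then assigns the other variables, by a probabilistic lemma in $\APX_1$ and by a further potential in $\PV_1$. Each layer takes two restrictions and a rewriting of the circuit, and depth one is a separate case. The average-case part also rests on the calculus of random variables in \cite[Section 3]{CLOW26}, including averaging, brute-force counting, the multiplication principle, and the union bound.

The proof below has three lemmas and one potential function. It has no narrow/wide distinction, never rewrites the circuit, and runs once for both theories. From \cite{CLOW26} we import only the definition of $\APX_1$.

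\subsection{Techniques}

We maintain a restriction under which every gate up to the current layer depends on a constant number $w$ of variables.

\paragraph{Build the trees before restricting.} To evaluate an OR gate of the next layer, pick an input whose value is not yet determined, query its at most $w$ variables, and repeat. Each round settles the gate with probability at least $2^{-w}$. Stopping after $O(\log n)$ rounds therefore leaves only a polynomially small probability on the unfinished leaves. The truncated tree has \emph{polynomial size}, so this probability is an explicit finite sum, which $\PV_1$ can handle.

\paragraph{Avoid an explicit list of obstacles.} A restriction makes this tree a complete decision tree of constant depth if it contradicts every unfinished leaf and leaves fewer than $b$ free variables on every path, for a constant $b$. Only polynomially many leaves and $b$-subsets of paths have to be avoided. A potential $\Phi$ adds up their weights. We repeatedly fix the variable and the value that maximize $\mu-\Phi$. This one rule chooses the live variables, assigns the others, and preserves the score.

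\subsection{Related Work}

\paragraph{Restrictions and their derandomization.} Collapsing a circuit layer by layer to functions of constantly many variables is the strategy of \cite{FSS84,Ajt83}. Agrawal, Allender, Impagliazzo, Pitassi, and Rudich \cite{AAIPR01} made it deterministic by the method of conditional expectations, and their algorithm is the basis of the proof in \cite{CLOW26}. These two papers are the closest earlier work. Pseudorandom restrictions with a similar effect appear in \cite{AW85,GW14}.

The ingredients of our proof are classical. The tree is a truncation of the canonical decision tree used to prove H{\aa}stad's switching lemma \cite{Has86,Bea94}. That narrow DNFs are approximated by shallow decision trees is well known; see \cite{AW85,SBI04} for arguments of this kind. The first term of our potential is that of Erd\H{o}s and Selfridge \cite{ES73}. Choosing one variable and one value at a time by averaging goes back to Subbotovskaya \cite{Sub61}, whose formula lower bound was formalized in $\PV_1$ in \cite{CKKOT25}. Our contribution is to combine these ingredients in a single greedy process, and to use scores so that this process proves both theorems.

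\paragraph{Approximate counting.} The bit-by-bit descent in Lemma~\ref{lem:any} is the ``pointwise to global'' technique of \cite{CLOW26}, who credit \cite{LPT24} as its inspiration. That lemma also follows from their consistency and symmetry lemmas; we prove it from the axioms. Korten, Li, Oliveira, and Ren \cite{KLOR26} showed that relativized $\APX_1$ does not prove the retraction weak pigeonhole principle, which is evidence that the pigeonhole-based formalizations cannot simply be imported. Conditional expectations are also used in $\PV_1$ by Mishra and Tsintsilidas \cite{MT26}, for the Lov\'asz Local Lemma.

\medskip
\begin{mdframed}\small
\begin{remark}[Sub-clauses]
The Random Restriction Lemma in the February 2026 version of \cite{CLOW26} appears to need a repair. It calls a formula wide if it has many disjoint \emph{sub}-clauses on the set $T$ of variables to be assigned, and concludes that a random assignment to $T$ almost surely makes the formula constant or dependent on at most $b$ literals. Consider $\bigvee_j(x\wedge y_j)\vee z_1\vee\dots\vee z_{b+1}$, with $x$ and the $y_j$ in $T$ and the $z_i$ outside $T$. The sub-clauses $y_j$ make it wide, yet it depends on $b+1$ variables whenever $x=0$. The issue does not arise below, since our trees query all the relevant variables of an input to the gate.
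\end{remark}
\end{mdframed}

\section{Preliminaries}

\subsection{The Theories \texorpdfstring{$\PV_1$ and $\APX_1$}{PV1 and APX1}}

The theory $\PV_1$ has function symbols for polynomial-time algorithms and proves induction for quantifier-free formulas. As usual, we take for granted its ability to manipulate explicit lists, trees, and circuits, and to do exact arithmetic with explicit lists of rationals. For instance, it proves that the maximum of a nonempty list is at least its average.

The theory $\APX_1$ \cite[Section 2]{CLOW26} has function symbols for polynomial-time algorithms with an oracle $\Pc$, and proves quantifier-free induction in this larger language. For a circuit $A$ with at least one input, let $\Fix_v(A)$ be the circuit with one input fewer that results from setting the last input to $v$. The oracle satisfies the following axioms, for all $\delta^{-1},\eta^{-1},\beta^{-1}\in\Log$.
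\begin{itemize}
\item (\emph{Basic}). $\Pc_\delta(A)$ is a rational number in $[0,1]$.
\item (\emph{Boundary}). If $A$ reads none of its inputs, then $\Pc_\delta(A)$ is its output bit.
\item (\emph{Precision Consistency}). $|\Pc_\delta(A)-\Pc_\eta(A)|\le\delta+\eta+\beta$.
\item (\emph{Local Consistency}). $\bigl|\Pc_\delta(A)-\frac12\Pc_\delta(\Fix_0(A))-\frac12\Pc_\delta(\Fix_1(A))\bigr|\le2\delta+\beta$.
\end{itemize}
From now on $\calT$ is either theory, and ``construct'' means compute by a function symbol of $\calT$.

\subsection{Circuits and Supports}

An $\AC^0_d$ circuit has AND and OR gates of unbounded fan-in. Any wire, including the output wire, may be negated. Variables and constants have \emph{height} $0$, the height of a gate is one more than the largest height of its inputs, and all heights are at most $d$. The only property of size that we use is that it bounds the number of gates. Nodes and wires are identified with the functions of $x\in\zo^n$ that they compute.

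A restriction $\tau$ \emph{extends} $\rho$ if it agrees with $\rho$ outside $\free(\rho)$. Two restrictions are \emph{compatible} if they assign opposite bits to no variable.

\begin{definition}[Support]
A set $J\subseteq[n]$ is a \emph{support} of $h$ under $\rho$ if $h(x)=h(y)$ for all points $x,y$ that extend $\rho$ and agree on $J$.
\end{definition}

A support of $h$ under $\rho$ is also a support of $\neg h$, and it remains a support under every extension of $\rho$. Supports are always given as explicit lists.

Being a support and being a score are universal statements. We use them only by instantiation and never inside an induction formula of $\calT$. The one induction that involves them, over the $d$ layers, takes place outside the theory.

\section{The Lower Bound for Scores}

\subsection{Truncated Decision Trees}

Consider a decision tree that queries only variables in $\free(\rho)$, none of them twice on a path. We identify each leaf with the extension $\sigma$ of $\rho$ that records the answers on its path. A leaf at depth $r$ has \emph{weight} $2^{-r}$.

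\begin{lemma}[Tree Lemma]\label{lem:tree}
For each constant $w\ge1$, $\calT$ proves the following. Let $2^L\in\Log$, and let $g$ be a gate each of whose inputs has a given support of size at most $w$ under $\rho$. Then one can construct a decision tree as above, of depth at most $wL$, with each leaf marked \emph{closed} or \emph{open}, such that:
\begin{itemize}
\item for each closed leaf $\sigma$, the gate $g$ is constant on the points extending $\sigma$;
\item the open leaves have total weight at most $(1-2^{-w})^L$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $g$ is an OR gate; for an AND gate, exchange the values $0$ and $1$. Let $\sigma$ extend $\rho$. We can decide which values an input of $g$ takes on the points extending $\sigma$: try the at most $2^w$ settings of the free variables in its support, with all other free variables set to $0$. Mark $\sigma$ closed if some input is constantly $1$ on these points or all inputs are constantly $0$. Otherwise mark it open. This gives the first property.

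Start with the single leaf $\rho$ and perform $L$ rounds. In each round, at every open leaf $\sigma$, take the first input $h$ that is not constant under $\sigma$, and query all variables in its support that are still free. There are at most $w$ of them, and $h$ is constantly $1$ under at least one of the new leaves. That leaf is closed and carries at least a $2^{-w}$ fraction of the weight of $\sigma$. So each round multiplies the total open weight by at most $1-2^{-w}$.

The tree never has more than $2^{wL}\in\Log$ leaves. It is therefore an explicit object, and the weight bound follows by quantifier-free induction on the number of rounds.
\end{proof}

\subsection{Simplifying One Layer}

\begin{lemma}[Layer Lemma]\label{lem:layer}
For all constants $c,w\ge1$ there is a constant $w'\ge w$ such that, for each function symbol $\mu$, $\calT$ proves the following. Let $\mu$ be a score, let $m>w'$, and let $\rho$ be a restriction with at least $m^2$ free variables and $\mu(\rho)>m^{-c}$. Suppose we are given at most $m^c$ gates, each of whose inputs has a given support of size at most $w$ under $\rho$. Then one can construct an extension $\rho'$ of $\rho$ with exactly $m$ free variables and
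\[
\mu(\rho')\ge\mu(\rho)-m^{-c},
\]
together with a support of size at most $w'$ under $\rho'$ for each of the gates.
\end{lemma}

\begin{proof}
Define the constants
\[
a\eqdef 2w2^w(2c+1),\qquad b\eqdef 2a+2c+1,\qquad w'\eqdef2^b,
\]
and reason in $\calT$. Apply Lemma~\ref{lem:tree} to each gate with $L\eqdef2^w(2c+1)\lceil\log_2m\rceil$. Since $(1-2^{-w})^{2^w}\le\frac12$, the open leaves of each tree have total weight at most $m^{-2c-1}$. Since $2^{wL}\le m^a$, each tree has at most $m^a$ leaves, and the set of variables on each path has at most $m^a$ subsets.

Let $\calO$ list the open leaves of all the trees. Let $\calB$ list the sets of $b$ variables that lie together on a path of one of the trees. Both lists are explicit, and $|\calB|\le m^{c+2a}$.

\paragraph{The potential.} Let $\tau$ extend $\rho$ and have $M\ge m$ free variables. For $\sigma\in\calO$, put $p_\sigma(\tau)\eqdef0$ if $\sigma$ and $\tau$ are incompatible. Otherwise put $p_\sigma(\tau)\eqdef2^{-u}$, where $u$ is the number of variables on the path to $\sigma$ that are free in $\tau$. Define
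\[
\Phi(\tau)\eqdef 2^b\sum_{\sigma\in\calO}p_\sigma(\tau)\;+\;\Bigl(\frac mM\Bigr)^{b}\cdot\bigl|\{B\in\calB: B\subseteq\free(\tau)\}\bigr| .
\]

\paragraph{Initial value.} For $\tau=\rho$, the number $p_\sigma(\rho)$ is the weight of $\sigma$, and $m/M\le1/m$. As $m\ge2^b+1$,
\begin{equation}\label{eq:init}
\Phi(\rho)\le2^b\cdot m^c\cdot m^{-2c-1}+m^{-b}\cdot m^{c+2a}=(2^b+1)\,m^{-c-1}\le m^{-c}.
\end{equation}

\paragraph{One step.} Suppose $M>m$, and average over the $2M$ restrictions $\tau[i\gets v]$ with $i\in\free(\tau)$ and $v\in\zo$.
\begin{itemize}
\item The average of $p_\sigma$ is $p_\sigma(\tau)$. Indeed, if $i$ is on the path to $\sigma$, then one value of $v$ doubles $p_\sigma$ and the other makes it $0$. If not, $p_\sigma$ is unchanged.
\item A set $B\subseteq\free(\tau)$ in $\calB$ stays entirely free for a fraction $1-b/M\le(1-1/M)^b$ of the choices. Its average contribution to $\Phi$ is thus at most $(\frac{m}{M-1})^b(1-\frac1M)^b=(\frac mM)^b$, which is its present contribution. The other sets in $\calB$ continue to contribute $0$.
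\item The average of $\mu$ is at least $\mu(\tau)$, by \eqref{eq:score}.
\end{itemize}
Hence the choice of $(i,v)$ that maximizes $\mu-\Phi$ does not decrease $\mu-\Phi$.

Starting from $\rho$, make this choice repeatedly until $m$ variables are free, and call the result $\rho'$. By quantifier-free induction on the number of steps, and by \eqref{eq:init},
\[
\mu(\rho')-\Phi(\rho')\ \ge\ \mu(\rho)-\Phi(\rho)\ \ge\ \mu(\rho)-m^{-c}\ >\ 0 .
\]
Since $\Phi\ge0$, this gives the required bound on $\mu(\rho')$. Since $\mu\le1$, it also gives $\Phi(\rho')<1$.

\paragraph{The supports.} At $\rho'$ we have $M=m$, so a set in $\calB$ that is entirely free would contribute $1$ to $\Phi(\rho')$. Therefore every path has fewer than $b$ variables free in $\rho'$. An open leaf compatible with $\rho'$ would then contribute more than $2^b\cdot2^{-b}=1$, so there is no such leaf.

Now take the tree of one of the gates and prune it, answering according to $\rho'$ every query to a variable that $\rho'$ fixes. The pruned tree has depth less than $b$, so it queries a set $J$ of fewer than $2^b=w'$ variables. All its leaves are compatible with $\rho'$, and hence closed. Two points that extend $\rho'$ and agree on $J$ reach the same closed leaf, so the gate has the same value on both. Thus $J$ is a support of the gate under $\rho'$.
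\end{proof}

\subsection{Proof of Theorem~\ref{thm:score}}

\begin{proof}
Let $c\eqdef2^{d+1}(k+1)$ and $w_0\eqdef1$. For $1\le j\le d$, let $w_j$ be the constant that Lemma~\ref{lem:layer} provides for $c$ and $w_{j-1}$. Set $n_0\eqdef(w_d+1)^{2^d}$, and note that $n_0\ge\max\{4,d\}$.

Working in $\calT$, let $t$ be the largest integer with $t^{2^d}\le n$, and put $m_j\eqdef t^{2^{d-j}}$ for $0\le j\le d$. Then $t>w_d\ge1$ and $n<(t+1)^{2^d}\le t^{2^{d+1}}$. Consequently, for $1\le j\le d$,
\begin{equation}\label{eq:param}
m_{j-1}=m_j^2,\qquad m_j>w_j,\qquad m_j^c\ge t^c\ge n^{k+1}.
\end{equation}

\paragraph{Simplifying the circuit.} We construct restrictions $\rho_0,\dots,\rho_d$, each extending the previous one, such that:
\begin{enumerate}
\item $\rho_j$ has at least $m_j$ free variables;
\item $\mu(\rho_j)>\frac12+n^{-k}-j\,n^{-k-1}$, and in particular $\mu(\rho_j)>\frac12$;
\item every node of height at most $j$ has a given support of size at most $w_j$ under $\rho_j$.
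\end{enumerate}
Take $\rho_0\eqdef*^n$. To obtain $\rho_j$, apply Lemma~\ref{lem:layer} to $\rho_{j-1}$ and the gates of height $j$, with $m=m_j$. Its hypotheses follow from \eqref{eq:param} and the three conditions for $j-1$, since there are at most $n^k\le m_j^c$ gates and $m_j^{-c}\le\frac12$. The score drops by at most $m_j^{-c}\le n^{-k-1}$, and lower nodes keep their supports. As $d$ is a constant, this amounts to $d$ consecutive applications of the lemma in one $\calT$-proof.

\paragraph{Finding the error.} Under $\rho_d$, the output of $C$ has a support of size at most $w_d<m_d$. So some $i\in\free(\rho_d)$ lies outside this support. Fix the other free variables one at a time, always taking the value with the larger score. By \eqref{eq:score} and quantifier-free induction, the resulting restriction $\tau$ has $\mu(\tau)>\frac12$.

Let $x^0$ and $x^1$ be the two points extending $\tau$. By \eqref{eq:score}, $\mu(x^0)+\mu(x^1)>1$. Each term is at most $1$, so both are positive. The two points differ only in position $i$, so $C(x^0)=C(x^1)$ while $\oplus_n(x^0)\ne\oplus_n(x^1)$. One of them is the required point $x$.
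\end{proof}

\section{Lower Bounds for Parity}

\subsection{The Worst Case in \texorpdfstring{$\PV_1$}{PV1}}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Apply Theorem~\ref{thm:score} with $\calT=\PV_1$ and the constant score $\mu\equiv1$. Its hypothesis holds because $n>4$ implies $1>\frac12+n^{-k}$.
\end{proof}

\subsection{The Average Case in \texorpdfstring{$\APX_1$}{APX1}}

Local Consistency concerns only the last input of a circuit, whereas a score must satisfy \eqref{eq:score} at every free position. The next lemma closes this gap.

\begin{lemma}[Consistency at Any Input]\label{lem:any}
The following is a theorem of $\APX_1$. Let $n,\eta^{-1}\in\Log$ and $i\in[n]$. Let $A,A_0,A_1$ be $n$-input circuits with $A_v(x)=A(x[i\gets v])$ for all $x\in\zo^n$ and $v\in\zo$. Then
\[
\Pc_\eta(A)\le\frac{\Pc_\eta(A_0)+\Pc_\eta(A_1)}2+6n\eta .
\]
\end{lemma}

\begin{proof}
For an $n$-input circuit $D$, a point $x$, and $0\le j\le n$, let $D^{x,j}$ be the $j$-input circuit obtained by applying $\Fix_{x_n},\dots,\Fix_{x_{j+1}}$ to $D$ in this order. Write $x\oplus e_j$ for $x$ with bit $j$ flipped, and define
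\[
f_j(x)\eqdef\Pc_\eta(A^{x,j})-\frac{\Pc_\eta(A_0^{x,j})+\Pc_\eta(A_1^{x,j})}2,
\qquad
F_j(x)\eqdef\frac{f_j(x)+f_j(x\oplus e_i)}2 .
\]
For every $x$, the number $F_n(x)$ equals $\Pc_\eta(A)-\frac12\Pc_\eta(A_0)-\frac12\Pc_\eta(A_1)$, which we must bound by $6n\eta$. At the other end, the Boundary axiom gives
\[
f_0(x)=A(x)-\tfrac12A(x[i\gets0])-\tfrac12A(x[i\gets1]),
\]
and so $F_0(x)=0$ for every $x$.

For $j\ge1$, the circuits $D^{x,j-1}$ and $D^{x\oplus e_j,\,j-1}$ are $\Fix_0(D^{x,j})$ and $\Fix_1(D^{x,j})$ in some order. Apply Local Consistency, with both parameters equal to $\eta$, to $A^{x,j}$, $A_0^{x,j}$, and $A_1^{x,j}$. Each application has error at most $3\eta$, so
\[
f_j(x)\le\tfrac12f_{j-1}(x)+\tfrac12f_{j-1}(x\oplus e_j)+6\eta .
\]
Averaging this inequality at $x$ and at $x\oplus e_i$ yields
\[
F_j(x)\le\tfrac12F_{j-1}(x)+\tfrac12F_{j-1}(x\oplus e_j)+6\eta .
\]
Start with $x=0^n$. For $j=n,\dots,1$, replace $x$ by whichever of $x$ and $x\oplus e_j$ has the larger value of $F_{j-1}$. By quantifier-free induction, the final point satisfies $F_n(0^n)\le F_0(x)+6n\eta=6n\eta$.
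\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Take $n_0$ from Theorem~\ref{thm:score}, and work in $\APX_1$. Let $\eta\eqdef\beta/(6n^2+2)$, so that $\eta^{-1}\in\Log$. For a restriction $\tau$, let $T_\tau$ be the circuit $T_C$ with every occurrence of a variable fixed by $\tau$ replaced by its value. We keep all $n$ formal inputs, and $T_{*^n}$ is $T_C$ itself. Define
\[
\mu(\tau)\eqdef\Pc_\eta(T_\tau)-6n\eta\cdot|\free(\tau)| .
\]
The Basic axiom gives $\mu\le1$. For $i\in\free(\tau)$, Lemma~\ref{lem:any} applies to $A=T_\tau$ and $A_v=T_{\tau[i\gets v]}$. Its error $6n\eta$ is exactly offset by the loss of one free variable, so \eqref{eq:score} holds and $\mu$ is a score.

For a point $x$, the circuit $T_x$ reads no input, so $\mu(x)=T_C(x)$ by the Boundary axiom. Hence no point satisfies both $C(x)\ne\oplus_n(x)$ and $\mu(x)>0$. Theorem~\ref{thm:score} now forces $\mu(*^n)\le\frac12+n^{-k}$. By Precision Consistency,
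\[
\Pc_\delta(T_C)\le\Pc_\eta(T_C)+\delta+2\eta=\mu(*^n)+\delta+(6n^2+2)\eta\le\frac12+\frac1{n^k}+\delta+\beta .\qedhere
\]
\end{proof}

\end{document}
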